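# Lehmer-code lattices and correlation for spatial random permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Leader and Long proved that up-sets in the Bruhat order are positively correlated under the uniform and Mallows measures. They posed four questions about going further, and we answer three of them. We prove positive correlation for every one-dimensional spatial model with linear displacement cost, which includes their "equally spaced" and "middle gap" measures, and we prove two matching converses. We also show that under the uniform measure, families closed only under transpositions of span at most $t$ have covariance at least $-(2\ln n+1)/t$. One step parallels Denoncourt's observation that Lehmer codes can turn a constrained family of permutations into a distributive lattice.

## 1. Introduction

Permutations are written in one-line notation and composed as functions, so right multiplication permutes positions. The identity is $e$. An *up-step* from $\sigma\in S_n$ exchanges the entries in positions $i<j$, where $\sigma(i)<\sigma(j)$. Its *span* is $j-i$. The up-steps generate the (strong) Bruhat order, and those of span one generate the weak order.

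A probability measure $\mu$ on a finite poset is *associated* if $\operatorname{Cov}_\mu(f,g)\ge0$ for all increasing functions $f,g$. Equivalently, $\mu(A\cap B)\ge\mu(A)\mu(B)$ for all up-sets $A,B$. On $S_n$ this always refers to the Bruhat order. That order is not a lattice for $n\ge3$, so the FKG inequality does not apply to it directly.

### Previous results and questions

Johnson, Leader and Long [4] proved the following.

* The uniform measure on $S_n$ is associated. So is every measure with independent Lehmer digits, such as the Mallows measure $\mu(\sigma)\propto q^{\operatorname{inv}(\sigma)}$. More generally, so is every measure satisfying the FKG lattice condition in the Lehmer code.
* Correlation fails for the weak order: two weak up-sets of density $1/2$ can have intersection of density $o(1)$.

(They put the identity at the top of the order. This makes no difference, since complementing two events preserves their covariance.)

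In [4, Section 5] they propose the one-dimensional spatial models, in which particles at $x_1\le\dots\le x_n$ are permuted with probability proportional to $q^{\text{total displacement cost}}$, where $0<q\le1$. They ask whether three particular measures are associated:

1. *Equally spaced points:* $\mu(\sigma)\propto q^{\sum_i|i-\sigma(i)|}$. This is the Mallows model for Spearman's footrule.
2. *Middle gap:* $\mu(\sigma)\propto q^{\#\{i\le n/2\,:\,\sigma(i)>n/2\}}$.
3. *Fixed points:* $\mu(\sigma)\propto q^{\#\{i\,:\,\sigma(i)\ne i\}}$.

They also interpolate between the weak and strong orders. A *$t$-up-set* is a family closed under up-steps of span at most $t$.

4. Given $\alpha>0$, is there $\beta>0$ such that, for $t=\lceil\alpha n\rceil$, any two $t$-up-sets of density at least $\alpha$ have intersection of density at least $\beta$?

To my knowledge these questions have remained open, and the results above are the best known. The lattice condition already fails for the first measure when $n=4$ and $q<1$. Indeed, $3214$ and $2413$ have total displacements $4$ and $6$, while their join $3412$ and meet $2314$ in the Lehmer code have total displacements $8$ and $4$.

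### New results

**Theorem 1.** Let $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_n$ be real numbers, and let $0<q\le1$. Then the measure
$$\mu(\sigma)\propto q^{\sum_i|x_i-y_{\sigma(i)}|}$$
is associated.

Taking $x_i=y_i=i$ answers question 1. Taking $x_i=y_i$ equal to $0$ for $i\le n/2$ and to $1/2$ otherwise answers question 2.

Theorem 1 is sharp in two senses. For $1\le i,j\le n-1$, put
$$r_{ij}(\sigma)=\#\{a\le i:\sigma(a)>j\}.$$
These functions are increasing in the Bruhat order.

**Theorem 2.**

(a) Let $\Gamma\subseteq[n-1]^2$. The measure
$$\mu(\sigma)\propto\exp\Big(-\sum_{(i,j)\in\Gamma}\theta_{ij}\,r_{ij}(\sigma)\Big)$$
is associated for every choice of weights $\theta_{ij}\ge0$ if and only if $\Gamma$ is a chain in the coordinatewise order.

(b) Let $V:[0,\infty)\to[0,\infty)$ be convex with $V(0)=0$. The measure $\mu(\sigma)\propto q^{\sum_iV(|x_i-x_{\sigma(i)}|)}$ is associated for all $n$, all $x_1\le\dots\le x_n$ and all $0<q\le1$ if and only if $V$ is linear.

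Call a function on $S_n$ *$t$-increasing* if it does not decrease along up-steps of span at most $t$.

**Theorem 3.** Let $1\le t\le n$, and let $f,g:S_n\to[0,1]$ be $t$-increasing. Under the uniform measure,
$$\operatorname{Cov}(f,g)\ge-\frac{2\ln n+1}{t}.$$

This answers question 4. For large $n$ the intersection has density at least $\alpha^2-o(1)$. For the finitely many remaining $n$, note that every nonempty $t$-up-set contains $n\,(n-1)\cdots1$. The theorem gives more than was asked, since the Harris inequality holds up to $o(1)$ as soon as $t/\log n\to\infty$.

Question 3 is not settled here.

### Method and credit

Denoncourt [2] showed that the Lehmer codes of a weak order interval are the solutions of inequalities of the form $c_i\le c_j+\text{constant}$. They are therefore closed under coordinatewise minimum and maximum, and they form a distributive lattice.

A similar lattice appears in our proof of Theorem 1. After attaching labels to the entries of a spatial permutation, we encode it by its sorted labels and two Lehmer codes. These codes form a distributive lattice for Denoncourt's reason. The permutation is not a monotone function of its code, but we show that its conditional law is monotone in the labels.

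Two ideas are borrowed. The labels are a version of the auxiliary variables in Zhong's hit-and-run sampler [6]. Lemma 7(b) is the censoring argument of Peres and Winkler [5].

## 2. Codes and lattices

We use the FKG inequality [3] in the following form: *the uniform measure on a finite distributive lattice is associated.* We also use the identity
$$\operatorname{Cov}(f,g)=\mathbb E\operatorname{Cov}(f,g\mid Z)+\operatorname{Cov}\big(\mathbb E[f\mid Z],\,\mathbb E[g\mid Z]\big).\tag{1}$$

The first lemma is Denoncourt's closure argument, with translations replaced by nondecreasing functions.

**Lemma 4.** Let $\mathcal L\subset\mathbb Z^m$ be a finite nonempty set defined by bounds on single coordinates and by inequalities $w_i\le h_{ij}(w_j)$, where each $h_{ij}$ is nondecreasing. Then $\mathcal L$ is a distributive lattice in the coordinatewise order, so its uniform measure is associated.

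*Proof.* Let $w,w'\in\mathcal L$ and fix one of the inequalities. By symmetry assume $w_j\le w'_j$. Then
$$\min(w_i,w_i')\le h_{ij}(w_j),\qquad \max(w_i,w_i')\le h_{ij}(w_j').$$
So the coordinatewise minimum and maximum satisfy this inequality. They also satisfy the coordinate bounds. Hence $\mathcal L$ is a sublattice of $\mathbb Z^m$. ∎

The Lehmer code of $\sigma$ is given by $c_k(\sigma)=\#\{l>k:\sigma(l)<\sigma(k)\}$. It is a bijection from $S_n$ to $\prod_k\{0,\dots,n-k\}$. The entry $\sigma(k)$ is the $(c_k+1)$-st smallest value not among $\sigma(1),\dots,\sigma(k-1)$.

**Lemma 5.**

(a) If $c(\sigma)\le c(\tau)$ coordinatewise, then $\sigma\le\tau$.

(b) Let $0\le s_1\le\dots\le s_n\le n$ be integers. Then $\sigma(k)\le s_k$ for all $k$ if and only if $c_k(\sigma)\le s_k-k$ for all $k$.

*Proof.* (a) This is also in [4]. If $c_k(\sigma)<n-k$, exchange $\sigma(k)$ with the smallest larger entry to its right. This up-step raises $c_k$ by one and changes no other digit. Now iterate.

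(b) Suppose both conditions hold for the indices below $k$. Then $\sigma(1),\dots,\sigma(k-1)$ are at most $s_k$, so exactly $s_k-k+1$ unused values are at most $s_k$. The two conditions at index $k$ are therefore equivalent. ∎

## 3. Block shuffles

For an interval $J\subseteq[n]$, let $S_J$ be the group of permutations fixing every point outside $J$. Let $\sigma^J$ be obtained from $\sigma$ by sorting the entries in the positions $J$ into increasing order. It is the shortest element of the coset $\sigma S_J$.

**Lemma 6.** If $\sigma\le\tau$ in $S_n$ and $u\le v$ in $S_J$, then $\sigma^Ju\le\tau^Jv$.

*Proof.* We use three standard facts from [1].

* The map $\sigma\mapsto\sigma^J$ preserves the Bruhat order (Proposition 2.5.1).
* Lengths add in the product $\sigma^Ju$ (Proposition 2.4.4).
* For a fixed reduced word of $w$, we have $w'\le w$ if and only if some subword is a reduced word of $w'$ (Theorem 2.2.2).

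Concatenate reduced words of $\tau^J$ and $v$. The result is a reduced word of $\tau^Jv$, and it contains a reduced word of $\sigma^Ju$ as a subword. ∎

For a list of intervals $\mathbf J=(J_1,\dots,J_m)$, let $p_{\mathbf J}$ be the law of $u_1u_2\cdots u_m$, where the $u_k\in S_{J_k}$ are independent and uniform. Thus one starts from $e$ and shuffles the blocks $J_1,\dots,J_m$ in turn.

**Lemma 7.**

(a) The measure $p_{\mathbf J}$ is associated.

(b) If $I_k\subseteq J_k$ are intervals for all $k$, then $\mathbb E_{p_{\mathbf I}}f\le\mathbb E_{p_{\mathbf J}}f$ for every increasing $f$.

(c) Suppose $s_1\le\dots\le s_n\le n$ and $s_k\ge k$ for all $k$. For $\mathbf J=([1,s_1],[2,s_2],\dots,[n,s_n])$, the measure $p_{\mathbf J}$ is uniform on $\{\sigma:\sigma(k)\le s_k\text{ for all }k\}$.

*Proof.* (a) Put $\sigma_0=e$ and $\sigma_k=(\sigma_{k-1})^{J_k}u_k$. Given the past, $\sigma_k$ is uniform on $\sigma_{k-1}S_{J_k}$, so $\sigma_m$ has law $p_{\mathbf J}$.

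By Lemmas 5(a) and 6, $\sigma_m$ is an increasing function of the Lehmer codes of $u_1,\dots,u_m$. These codes are jointly uniform on a box, which is associated by Lemma 4. An increasing image of an associated measure is associated.

(b) Define
$$P_Jf(\sigma)=\frac1{|S_J|}\sum_{u\in S_J}f(\sigma^Ju),\qquad \langle f,g\rangle=\sum_\sigma f(\sigma)g(\sigma).$$
The operator $P_J$ averages over cosets. It is therefore self-adjoint, and $P_JP_I=P_J$ when $I\subseteq J$. By Lemma 6 it preserves increasing functions and decreasing functions. As a mass function, $p_{\mathbf J}=P_{J_m}\cdots P_{J_1}\delta_e$.

It suffices to enlarge one interval at a time. So suppose that the two lists differ only at index $k$, where they have entries $I\subseteq J$. Put
$$p=P_IP_{J_{k-1}}\cdots P_{J_1}\delta_e,\qquad h=P_{J_{k+1}}\cdots P_{J_m}f.$$
Then $p$ is decreasing, because $\delta_e$ is, and $h$ is increasing.

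The uniform measure on each coset $\sigma S_J$ is associated, by Lemmas 4, 5(a) and 6. So on each coset the average of $ph$ is at most the product of the averages of $p$ and $h$. Summing over cosets gives
$$\mathbb E_{p_{\mathbf I}}f=\langle p,h\rangle\le\langle P_Jp,h\rangle=\mathbb E_{p_{\mathbf J}}f.$$

(c) Just before the $k$-th shuffle, the positions below $k$ hold their final entries, and the positions above $s_k$ have not been touched. So the positions $k,\dots,s_k$ hold the $s_k-k+1$ smallest values not yet in final position. The shuffle puts a uniformly random one of them in position $k$.

Hence the digits $c_k$ of the final permutation are independent, with $c_k$ uniform on $\{0,\dots,s_k-k\}$. Now apply Lemma 5(b). ∎

## 4. Proof of Theorem 1

For $0<q\le1$ we have
$$q^{|x-y|}=q^{-x-y}\min(q^{2x},q^{2y}).$$
The product of the factors $q^{-x_i-y_{\sigma(i)}}$ does not depend on $\sigma$. So Theorem 1 follows from the next statement, with $a_i=q^{2x_i}$ and $b_j=q^{2y_j}$.

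**Proposition 8.** Let $a_1\ge\dots\ge a_n>0$ and $b_1\ge\dots\ge b_n>0$. Then the measure $\mu(\sigma)\propto\prod_i\min(a_i,b_{\sigma(i)})$ is associated.

*Proof.* **Step 1: labels.** Let $N$ be large. A *labelled permutation* is a permutation $\sigma$ together with distinct negative integers $\ell_1,\dots,\ell_n$ satisfying
$$-\ell_i\le N\min(a_i,b_{\sigma(i)}).$$
The number of labellings of $\sigma$ is $N^n\prod_i\min(a_i,b_{\sigma(i)})+O(N^{n-1})$.

Choose a labelled permutation uniformly, and let $\mu_N$ be the law of $\sigma$. Then $\mu_N\to\mu$ as $N\to\infty$. It is enough to prove that $\mu_N$ is associated.

**Step 2: the lattice of codes.** Let $z_1<\dots<z_n$ be the labels in increasing order. Let $\pi(k)$ be the position carrying the label $z_k$, and put $\rho(k)=\sigma(\pi(k))$. The triple $(z,\pi,\rho)$ determines the labelled permutation, and $\sigma=\rho\pi^{-1}$.

Define nondecreasing functions on $\mathbb Z$ by
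$$R(\zeta)=\#\{i:Na_i\ge-\zeta\},\qquad C(\zeta)=\#\{j:Nb_j\ge-\zeta\}.$$
Since $a$ and $b$ are nonincreasing, the conditions on the labels say exactly that $\pi(k)\le R(z_k)$ and $\rho(k)\le C(z_k)$ for all $k$.

Put $c=c(\pi)$ and $c'=c(\rho)$. By Lemma 5(b), labelled permutations correspond bijectively to the points $(z,c,c')\in\mathbb Z^{3n}$ satisfying
$$\begin{gathered}z_n\le-1,\qquad z_k\le z_{k+1}-1\quad(k<n),\\ 0\le c_k\le R(z_k)-k,\qquad 0\le c'_k\le C(z_k)-k\quad(k\le n).\end{gathered}\tag{2}$$
By Lemma 4 these points form a distributive lattice. In particular, any two increasing functions of $z$ have nonnegative covariance.

**Step 3: the law given the labels.** Given $z$, the permutations $\pi$ and $\rho$ are independent, and each is uniform on a set of the kind in Lemma 7(c). Inverting a product of independent uniform block shuffles reverses their order. So the conditional law of $\sigma=\rho\pi^{-1}$ is $p_{\mathbf J(z)}$, where
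$$\mathbf J(z)=\big([1,C(z_1)],\dots,[n,C(z_n)],\ [n,R(z_n)],\dots,[1,R(z_1)]\big).$$

Let $f,g$ be increasing on $S_n$, and apply (1) with $Z=z$. The first term is nonnegative by Lemma 7(a).

Every interval of $\mathbf J(z)$ grows weakly with $z$. So Lemma 7(b) shows that $\mathbb E[f\mid z]$ and $\mathbb E[g\mid z]$ are increasing in $z$. The second term is therefore nonnegative by Step 2. ∎

## 5. Proof of Theorem 2

### Part (a), sufficiency

Let $\Gamma$ be the chain $(i_1,j_1)\le\dots\le(i_m,j_m)$, with weights $\theta_1,\dots,\theta_m\ge0$. Put
$$a_i=\exp\sum_{s:\,i\le i_s}\theta_s,\qquad b_j=\exp\sum_{s:\,j\le j_s}\theta_s.$$
Both sequences are nonincreasing. Both index sets are final segments of $[m]$, so
$$\min(a_i,b_j)=\exp\sum_{s:\,i\le i_s,\ j\le j_s}\theta_s.$$
Also $\#\{i\le i_s:\sigma(i)\le j_s\}=i_s-r_{i_sj_s}(\sigma)$. Hence $\mu(\sigma)\propto\prod_i\min(a_i,b_{\sigma(i)})$, and Proposition 8 applies.

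### Part (a), necessity

If $\Gamma$ is not a chain, it contains points $(i,j)$ and $(k,l)$ with $i<k$ and $l<j$. Set all other weights to zero. Limits of associated measures are associated, so it is enough to find a limit of the resulting measures that is not associated.

The map $\sigma\mapsto\sigma^{-1}$ preserves the Bruhat order, and $r_{ij}(\sigma^{-1})=r_{ji}(\sigma)+i-j$. So we may transpose $\Gamma$. If $i\ge j$, then $l<k$, and we replace our pair by $(l,k),(j,i)$. We may therefore assume $i<j$.

**Case 1: $k\le l$.** Let $\theta_{ij}\to\infty$, and put $\varepsilon=e^{-\theta_{kl}}$. In the limit, the graph of $\sigma$ avoids $[1,i]\times(j,n]$, and each of its points in $Q=[1,k]\times(l,n]$ contributes a factor $\varepsilon$.

Put $d=l-k$, and fix $s$ allowed cells of $Q$ in distinct rows and columns. The number of permutations whose points in $Q$ are exactly these cells is $l!\,(n-k)!/(d+s)!$.

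Consider the up-sets $A=\{\sigma(1)>l\}$ and $B=\{\sigma^{-1}(n)\le k\}$. The first needs one of the $j-l$ allowed cells of $Q$ in row $1$. The second needs one of the $k-i$ allowed cells of $Q$ in column $n$. The cell $(1,n)$ is forbidden, so cells of these two kinds never share a row or column. As $\varepsilon\to0$,
$$\mu(A)\sim\frac{(j-l)\varepsilon}{d+1},\qquad \mu(B)\sim\frac{(k-i)\varepsilon}{d+1},\qquad \mu(A\cap B)\sim\frac{(j-l)(k-i)\varepsilon^2}{(d+1)(d+2)}.$$
Thus $\mu(A\cap B)<\mu(A)\mu(B)$ for small $\varepsilon$.

**Case 2: $k>l$.** Split the positions into $[1,i],(i,k],(k,n]$ and the values into $[1,l],(l,j],(j,n]$. Let $T(\sigma)$ be the $3\times3$ table counting the points of $\sigma$ in the resulting blocks. Then $r_{ij}=T_{13}$ and $r_{kl}=k-l+T_{31}$.

Let both weights tend to infinity. The limit is uniform on the permutations with $T_{13}=T_{31}=0$, a set that contains $e$. On this set,
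$$T(\sigma)=T(e)+\begin{pmatrix}-X&X&0\\X&-X-Y&Y\\0&Y&-Y\end{pmatrix},$$
where $X=r_{il}(\sigma)-r_{il}(e)$ and $Y=r_{kj}(\sigma)-r_{kj}(e)$ are nonnegative increasing functions.

All three diagonal entries of $T(e)$ are positive. The middle one is $m=\min(k,j)-\max(i,l)$. The number of permutations with table $T$ is proportional to $1/\prod T_{ab}!$. With the convention $1/s!=0$ for $s<0$, it follows that
$$w(x,y):=\mu(X=x,\,Y=y)=\frac{\phi(x)\psi(y)}{(m-x-y)!},$$
where $\phi,\psi\ge0$ are positive at $0$ and $1$.

For $x,y\ge1$, log-convexity of the factorial gives
$$w(0,0)\,w(x,y)\le w(x,0)\,w(0,y),$$
with strict inequality at $x=y=1$. Summing over $x,y\ge1$ shows that the up-sets $\{X\ge1\}$ and $\{Y\ge1\}$ have negative covariance.

### Part (b)

If $V(s)=\gamma s$, apply Theorem 1 with $q^\gamma$ in place of $q$.

Conversely, take $n=3$ and $x=(0,s,2s)$ with $s>0$. Positive correlation of the up-sets $\{\sigma(1)\ne1\}$ and $\{\sigma(3)\ne3\}$ says that
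$$\mu(123)\,\mu(\{231,312,321\})\ge\mu(213)\,\mu(132),$$
that is,
$$2q^{2V(s)+V(2s)}+q^{2V(2s)}\ge q^{4V(s)}.$$
Letting $q\to0$ forces $V(2s)\le2V(s)$. Since $V$ is convex and $V(0)=0$, it is then linear on $[0,2s]$. As $s$ was arbitrary, $V$ is linear. ∎

## 6. Proof of Theorem 3

We use a two-sided Lehmer code built around a block of consecutive values, called markers. Raising a non-marker digit never jumps over a marker, so it is almost always an up-step of small span. We then choose the block so that the marker digits contribute little to the covariance.

First we need a version of the Harris inequality that tolerates failures of monotonicity. Give the box $\prod_{j=1}^s\{0,\dots,m_j\}$ the uniform measure, and let $\mathbf e_j$ be the $j$-th unit vector. For a function $f$ on the box, put
$$\Delta(f)=\sum_{j=1}^s(m_j+1)\,\mathbb E\big[(f(d)-f(d+\mathbf e_j))_+\big],$$
where the expression in brackets is read as zero when $d_j=m_j$.

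**Lemma 9.** If $f,g$ take values in $[0,1]$, then $\operatorname{Cov}(f,g)\ge-\tfrac14(\Delta(f)+\Delta(g))$.

*Proof.* Let $s=1$. Put $\bar f(d)=\max_{d'\le d}f(d')$, and define $\bar g$ in the same way. These functions are increasing with values in $[0,1]$, and
$$0\le\bar f-f\le\Delta(f),\qquad 0\le\bar g-g\le\Delta(g).$$
We have
$$\operatorname{Cov}(f,g)=\operatorname{Cov}(\bar f,\bar g)-\operatorname{Cov}(\bar f-f,\bar g)-\operatorname{Cov}(f,\bar g-g).$$
The first term is nonnegative. Two variables with values in intervals of lengths $a$ and $b$ have covariance at most $ab/4$ in absolute value. This proves the case $s=1$.

For $s>1$, apply (1) with $Z=d_s$. By induction, the first term loses at most a quarter of the summands $j<s$ of $\Delta(f)+\Delta(g)$. By Jensen's inequality, $\Delta(\mathbb E[f\mid d_s])$ is at most the summand $j=s$ of $\Delta(f)$, and likewise for $g$. The case $s=1$ then bounds the second term. ∎

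*Proof of Theorem 3.* We may assume $n\ge2$. Put $M=\lceil4(n/t)\ln n\rceil$. If $M>n$, then $t<4\ln n$, and the claim follows from $\operatorname{Cov}(f,g)\ge-1/4$. So assume $M\le n$, and put $L=\lfloor n/M\rfloor\ge n/(2M)$.

**Step 1: choosing the markers.** For $K\in\{0,M,\dots,(L-1)M\}$, let $Z_K$ be the relative order in which the values $K+1,\dots,K+M$ appear in $\sigma$. These $L$ random variables are independent.

The functions $\mathbb E[f\mid Z_K]-\mathbb Ef$ are therefore the projections of $f-\mathbb Ef$ onto mutually orthogonal subspaces. By Bessel's inequality,
$$\sum_K\Big(\operatorname{Var}\mathbb E[f\mid Z_K]+\operatorname{Var}\mathbb E[g\mid Z_K]\Big)\le\operatorname{Var}f+\operatorname{Var}g\le\frac12.$$
Fix a $K$ whose summand is at most $1/(2L)$. Then
$$\operatorname{Cov}\big(\mathbb E[f\mid Z_K],\,\mathbb E[g\mid Z_K]\big)\ge-\frac1{4L}\ge-\frac M{2n}.\tag{3}$$
Call the values $K+1,\dots,K+M$ *markers*.

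**Step 2: the code.** For each value $j$, define a digit
$$d_j=\begin{cases}\#\{v>j:\ v\text{ is to the left of }j\},&j\le K,\\[2pt] \#\{v:\ K<v<j,\ v\text{ is to the right of }j\},&j>K.\end{cases}$$
One recovers $\sigma$ by inserting first $K+1,K+2,\dots,n$ and then $K,K-1,\dots,1$. Each digit specifies the slot in which its value is inserted. So $\sigma\mapsto d$ is a bijection onto a box, and each digit takes at most $n$ values.

The marker digits carry exactly the information $Z_K$. Given $Z_K$, the other digits are uniform on a box.

Suppose $d_j$ is not maximal. Raising it by one has the following effect.

* If $j\le K$, it exchanges $j$ with the nearest larger value on its right. This preserves the relative order of the values above $j$ and the positions of the values below $j$, so no other digit changes.
* If $j>K$, it exchanges $j$ with the nearest value on its left that lies strictly between $K$ and $j$. This preserves the relative order of the values strictly between $K$ and $j$. It also preserves the positions of all values that are at most $K$ or greater than $j$. So again no other digit changes.

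Both exchanges are up-steps. If $j$ is not a marker, then no marker lies strictly between the two exchanged entries.

**Step 3: long jumps are rare.** Call $\sigma$ *good* if every $t$ consecutive positions contain a marker. A union bound gives
$$\mathbb P(\sigma\text{ is not good})\le n(1-M/n)^t\le ne^{-Mt/n}\le n^{-3}.$$
If $\sigma$ is good, raising a non-marker digit is an up-step of span at most $t$, so it decreases neither $f$ nor $g$.

Restrict $f$ and $g$ to the box obtained by fixing $Z_K$. Averaged over $Z_K$, each of $\Delta(f)$ and $\Delta(g)$ is at most $n^2\cdot n^{-3}$. Lemma 9 gives
$$\mathbb E\operatorname{Cov}(f,g\mid Z_K)\ge-\frac1{2n}.\tag{4}$$
Combining (1), (3) and (4), we obtain
$$\operatorname{Cov}(f,g)\ge-\frac{M+1}{2n}\ge-\frac{2\ln n}{t}-\frac1n\ge-\frac{2\ln n+1}{t}.\qquad∎$$
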